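\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Sharp Concentration and Rigidity for Singular Values\\ of Gaussian Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study products of $N$ independent real Gaussian matrices of size $n\times n$, with no relation assumed between $N$ and $n$. We prove that the Lyapunov exponents satisfy, at every scale, the Bernstein inequality they would satisfy if they were independent averages of logarithms of chi-squared variables, and we find their means to within $O(1/N)$. This strengthens the main theorem of Hanin and Paouris. We also prove that the squared singular values are rigid around the Fuss--Catalan law, uniformly in $N$. The distance to the triangle law turns out to have exact order $1/n+\log(2N)/N$, and the top $k\ge2$ exponents, suitably centered, are asymptotically independent Gaussians if and only if $N\gg n\sqrt k$. The main idea is that commutativity of bi-invariant convolution lets one charge the entropy of each factor as if it were the last one in the product.
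\end{abstract}

\section{Introduction}
Let $A_1,\dots,A_N$ be independent $n\times n$ matrices with iid $\mathcal N(0,1/n)$ entries. We consider the product
\[X_{N,n}:=A_N\cdots A_1,\]
its singular values $s_1\ge\dots\ge s_n$, and its Lyapunov exponents $\lambda_j:=\frac1N\log s_j$. Hanin and Paouris \cite{HP} proved deviation estimates for sums of the $\lambda_j$ at finite $N$ and $n$, and deduced a rate in the triangle law and a criterion for joint normality. We improve all three results. Informally:
\begin{enumerate}
\item Every sum of consecutive exponents, including a single exponent, obeys a Bernstein inequality around its mean. The means differ from their $N=\infty$ values by an explicit term (Theorems \ref{T:conc} and \ref{T:mean}).
\item For every $N$, the counting function of the $s_j^2$ is within a power of $\log n$ of its Fuss--Catalan approximation (Theorem \ref{T:rigid}).
\item The rate in the triangle law is $1/n+\log(2N)/N$, with matching upper and lower bounds (Theorem \ref{T:global}).
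\item The threshold for independent Gaussian behavior of the top $k$ exponents is $N\gg n\sqrt k$ (Theorem \ref{T:normal}).
\end{enumerate}
The powers of $\log n$ in Theorem \ref{T:rigid} are not optimized, and we do not claim that the far tail in Theorem \ref{T:conc} is sharp. Our proofs use orthogonal invariance, so they say nothing about the conjectures of \cite{HP} for non-Gaussian entries.

Throughout, $c,C$ and the constants in $O(\cdot)$ and $\asymp$ are universal, and $c,C>0$ may change from line to line.

\subsection{Main Technical Results}
With $\psi$ the digamma function, put $\Lambda_k:=(\lambda_1,\dots,\lambda_k)$ and
\[M_j:=n-j+1,\qquad v_{m,k}:=\sum_{j=m}^k\frac1{M_j},\qquad \mu_{n,j}:=\frac12\Big(\log\frac2n+\psi\Big(\frac{M_j}2\Big)\Big).\]
Thus $\mu_{n,j}=\lim_{N\to\infty}\lambda_j$ \cite{Newman}. In this notation the main theorem of \cite{HP} reads
\begin{equation}\label{E:HP}
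\Pb\Big(\Big|\sum_{j=m}^k(\lambda_j-\mu_{n,j})\Big|\ge s\Big)\le Ce^{-cN\min\{s^2/v_{1,k},\,s\}}\qquad\text{for }s\ge C\frac kN\log\frac{en}k.
\end{equation}

\begin{theorem}[Concentration of Lyapunov Exponents]\label{T:conc}
For all $N\ge1$, $1\le m\le k\le n$ and $s>0$,
\begin{equation}\label{E:sums}
\Pb\Big(\Big|\sum_{j=m}^k(\lambda_j-\E\lambda_j)\Big|\ge s\Big)\le 2e^{-cN\min\{s^2/v_{m,k},\,M_ks\}}.
\end{equation}
The variance of the sum is at most $Cv_{m,k}/N$, and it is at least $cv_{m,k}/N$ if $N\ge CM_m$. More generally, let $w\ge1$ and let $F:\R^k\to\R$ be $1$-Lipschitz for $\|\cdot\|_1$ and $\sqrt w$-Lipschitz for $\|\cdot\|_2$. Then
\begin{equation}\label{E:laplace}
\log\E e^{\theta N(F(\Lambda_k)-\E F(\Lambda_k))}\le CN\theta^2\log(1+w/M_k),\qquad|\theta|\le cM_k.
\end{equation}
\end{theorem}

\begin{theorem}[Means of Lyapunov Exponents]\label{T:mean}
For all $N\ge1$ and $1\le j\le n$,
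\begin{equation}\label{E:mean}
\E\lambda_j=\mu_{n,j}+\frac1{2N}\log\frac{M_j}{j+n/N}+O\Big(\frac1N\Big).
\end{equation}
If $N\ge M_j$, then $|\E\lambda_j-\widetilde\mu_{n,j}|\le\frac CNe^{-cN/M_j}$, where
\[\widetilde\mu_{n,j}:=\mu_{n,j}+\frac{\psi(M_j/2)-\psi(j/2)}{2N}.\]
\end{theorem}

By \eqref{E:mean}, $\sum_{j\le k}|\E\lambda_j-\mu_{n,j}|\le C\frac kN\log\frac{en}k$. The two theorems therefore contain \eqref{E:HP}, and they improve it in three ways. The restriction on $s$ disappears once the centering is corrected. The variance parameter $v_{1,k}$ becomes $v_{m,k}$. The exponential rate is multiplied by $M_k$, which can be as large as $n$. For instance, the fluctuations of $\lambda_{\lceil n/2\rceil}$ are $O((nN)^{-1/2})$, while the method of \cite{HP} locates this exponent only to precision $N^{-1/2}$.

\subsection{Rigidity Uniformly in the Number of Factors}
When $N\ll M_j$, repulsion confines $\lambda_j$ more tightly than \eqref{E:sums} indicates. Our next result covers this range. Let $\mathrm{FC}_N$ be the distribution function of the Fuss--Catalan law. This law has moments $\frac1{Nr+1}\binom{(N+1)r}r$ and a positive density on $(0,x_+)$, where $x_+=(N+1)^{N+1}/N^N$. It is the limit of the empirical law of the $s_j^2$ when $N$ is fixed and $n\to\infty$ \cite{AGT,BBCC}.

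\begin{theorem}[Rigidity]\label{T:rigid}
For all $N\ge1$ and $n\ge2$, with probability at least $1-Ce^{-c\log^2n}$,
\begin{equation}\label{E:rigid}
\sup_{x>0}\big|\#\{j: s_j^2\le x\}-n\,\mathrm{FC}_N(x)\big|\le C\log^{10}n
\end{equation}
and, if $N\le n$,
\begin{equation}\label{E:edge}
\log s_1^2\le\log x_++(N/n)^{2/3}\log^{12}n.
\end{equation}
\end{theorem}

The left side of \eqref{E:rigid} is at least $1/2$, so the bound is optimal up to logarithms for every $N$. The scale $(N/n)^{2/3}$ is the Tracy--Widom scale found for complex matrices in \cite{LWW}.

\subsection{The Optimal Rate in the Triangle Law}
Let $\mathcal K$ be the Kolmogorov distance between the empirical law of $s_1^{2/N},\dots,s_n^{2/N}$ and the uniform law on $[0,1]$. Up to a logarithm in the first term, the rate obtained in \cite{HP} is $1/n+1/\sqrt N$.

\begin{theorem}[Optimal Rate]\label{T:global}
Put $\eps_0:=1/n+\log(2N)/N$. For all $N,n\ge1$ we have $\E\mathcal K\asymp\eps_0$. Moreover $\Pb(\mathcal K\ge\eps)\le2e^{-cn^2N\eps^3}$ for $\eps\ge C\eps_0$, and $\Pb(\mathcal K\ge\eps)\ge e^{-Cn^2N\eps^3}$ for $C\eps_0\le\eps\le c$.
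\end{theorem}

\subsection{The Threshold for Joint Normality}
For random vectors in $\R^k$ let $d_{\mathcal C}(U,U'):=\sup|\Pb(U\in S)-\Pb(U'\in S)|$, the supremum being over convex sets $S$. Put $\sigma_{n,j}^2:=\frac14\psi'(M_j/2)$.

\begin{theorem}[Asymptotic Normality]\label{T:normal}
For all $N\ge1$ and $1\le k\le n$,
\begin{equation}\label{E:normal}
d_{\mathcal C}\Big(\Lambda_k,\ \mathcal N\big((\widetilde\mu_{n,j})_{j\le k},\ \tfrac1N\Diag(\sigma^2_{n,j})_{j\le k}\big)\Big)\le C\Big(\frac{n\sqrt k}N+\sqrt{\frac kN}\Big).
\end{equation}
Along any sequence of triples $(N,n,k)$ with $k\ge2$, the left side tends to $0$ if and only if $N/(n\sqrt k)\to\infty$.
\end{theorem}

The sufficient condition in \cite{HP} is $N\gg k^{7/2}n\log^2(n)\log^2(N/n)$, with centering $\mu_{n,j}$. It is suggested there that for fixed $k$ the logarithms are not needed. Theorem \ref{T:normal} confirms this for the centering $\widetilde\mu_{n,j}$ and refutes it for $\mu_{n,j}$. Indeed, for fixed $k$ and large $n$ the two centerings differ by $\asymp\sqrt{n/N}\log n$ standard deviations. So the distance considered in \cite{HP} tends to $1$ when $n\ll N\ll n\log^2n$.

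\section{Prior Work and Intuitions}
Newman \cite{Newman} computed the $\mu_{n,j}$, and the triangle law in the iterated limit is due to him and to Isopi--Newman \cite{IN}. The method of \cite{HP} compares $\lambda_1+\dots+\lambda_k$ with the growth of the volume of a fixed $k$-frame and bounds the difference by a small ball estimate. Hanin--Jiang \cite{HJ} extended it to iid entries with bounded density and finite fourth moment, with the same rate $N^{-1/2}$, and Dong \cite{Dong} to truncated orthogonal matrices. We also use this comparison, but we compute the difference instead of treating it as an error.

For complex matrices the singular values are determinantal, and their local limits are known in all regimes of $N/n$ \cite{ABK,LWW}. In particular, the centering of the top exponents in \cite{LWW} contains the complex analogue of our logarithmic correction. For real matrices, a first-order finite-depth correction to the means appears in \cite{HGCB}. Huang--Hanin \cite{HH} record that the size of $\log s_1$ for real matrices with $N\asymp n$ was unknown. Theorems \ref{T:conc} and \ref{T:mean} show that it is $\frac12\log n+O_{\Pb}(1)$, though they do not give its limit law. Local laws for fixed matrix polynomials are proved in \cite{EKN}; the point of Theorem \ref{T:rigid} is its uniformity in $N$.

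The parameter that organizes our results is $N/M_j$. Away from the top edge it is the order of the gap $\log s_j-\log s_{j+1}$, and it is also the order of the variance that $\log s_j$ would have without repulsion. When it is large, neighbors rarely meet and Theorem \ref{T:conc} is sharp. When it is small, repulsion dominates and Theorem \ref{T:rigid} takes over.

\section{Idea of Proof: Reduction to a Single Factor}
It is hard to control how $\lambda_j$ depends on a factor in the middle of the product. However, independent bi-invariant matrices commute as far as the law of their singular values is concerned. In the entropy method, each factor may therefore be moved to the end (Lemma \ref{L:tensor}). This extends to matrix products a subadditivity known for Euclidean convolutions; see \cite{CW} and its references. We then split each $A_i^{-1}$ into multiplicative perturbations of dyadically growing rank. The effect of one such perturbation on an arbitrary fixed matrix is controlled by a deterministic gradient bound (Lemma \ref{L:grad}).

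For Theorem \ref{T:rigid} we split each $A_i$ into rank-one perturbations, as in the product processes of Ahn--Strahov \cite{AS}, and follow the spectrum along random characteristics. This method was developed for Dyson Brownian motion and Wigner matrices in \cite{HL,vSW}; see \cite{GH} for related discrete dynamics.

Section \ref{S:back} collects background. Sections \ref{S:conc}--\ref{S:normal} prove the five theorems in order, except that the variance lower bound of Theorem \ref{T:conc} is postponed to \S\ref{S:varlow}.

\section{Background on Invariant Matrices and Wedge Products}\label{S:back}
Put $y_j:=\log s_j^2=2N\lambda_j$, $\bar y_j:=\E y_j$ and $\gamma_j:=2N\widetilde\mu_{n,j}$. For $z\ge1/2$ we have $\psi(z)=\log z+O(1/z)$ and $1/z\le\psi'(z)\le C/z$. Hence
\begin{equation}\label{E:mu}
2\mu_{n,j}=\log\frac{M_j}n+O\Big(\frac1{M_j}\Big),\qquad \mu_{n,j}-\mu_{n,j+1}\asymp\frac1{M_j},\qquad\gamma_j-\gamma_{j+1}\ge\frac N{M_j}.
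\end{equation}

\subsection{Bi-invariant Matrices}
A random matrix $B$ is \emph{bi-invariant} if $UBV\eqd B$ for all orthogonal $U,V$. Its law is then determined by that of its singular values, so $B^T\eqd B$. Reducing to diagonal $x$ and transposing gives
\begin{equation}\label{E:commute}
\text{for fixed }x,\text{ the singular values of }Bx\text{ and }xB\text{ have the same law.}
\end{equation}
Let $W_\nu$ be a standard $n\times n$ Wishart matrix with $n+\nu$ degrees of freedom, and let $C_\nu$ be bi-invariant with $C_\nu^TC_\nu\eqd W_\nu^{-1}$. Then $A_i^{-1}\eqd\sqrt n\,C_0$, and $\sqrt\nu\,C_\nu$ tends in law to a Haar orthogonal matrix as $\nu\to\infty$. Let $G$ and $\Gamma$ be independent standard Gaussian matrices of sizes $n\times L$ and $(\nu+L)\times L$. With an independent Haar orthogonal $U$, define the bi-invariant \emph{block}
\[B_{\nu,L}:=U\big(I+G(\Gamma^T\Gamma)^{-1}G^T\big)^{1/2}.\]
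The following is a form of the classical Wishart--matrix beta decomposition.

\begin{lemma}\label{L:factor}
With independent factors, $C_\nu\eqd B_{\nu,L}C_{\nu+L}$.
\end{lemma}
\begin{proof}
Write an $(n+\nu+L)\times n$ Gaussian matrix as $QW_{\nu+L}^{1/2}$, where $Q$ is a Haar frame independent of $W_{\nu+L}$. Deleting $L$ rows gives $W_\nu\eqd W_{\nu+L}^{1/2}JW_{\nu+L}^{1/2}$. Here $J$ is distributed as the $n\times n$ corner of a Haar projection of corank $L$. Taking its kernel to be the column space of $\binom G\Gamma$, we get $J=I-G(G^TG+\Gamma^T\Gamma)^{-1}G^T$. The inverse of this matrix is $I+G(\Gamma^T\Gamma)^{-1}G^T$.
\end{proof}

\subsection{Pointwise Exponents}
Define $\widehat y_j$ by $\sum_{j\le k}\widehat y_j=\log\|X_{N,n}e_1\wedge\dots\wedge X_{N,n}e_k\|^2$. The $\widehat y_j$ are independent, and $\widehat y_j$ is a sum of $N$ independent copies of the log-concave variable $\log(\chi^2_{M_j}/n)$ \cite{Newman,HP}. Any other orthonormal basis gives the same law.

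Write $X_{N,n}=U\Diag(s_j)V$, with $V$ Haar and independent of the $s_j$. For $|I|=k$ let $V_I$ be the submatrix with rows $I$ and columns $[k]=\{1,\dots,k\}$. Define $H_j$ by $\sum_{j\le k}H_j=\log(\det V_{[k]})^2$. The Cauchy--Binet formula gives
\begin{equation}\label{E:CB}
\sum_{j\le k}\widehat y_j=\sum_{j\le k}(y_j+H_j)+\Delta_k,\qquad \Delta_k:=\log\sum_{|I|=k}\frac{\prod_{i\in I}s_i^2}{\prod_{i\le k}s_i^2}\Big(\frac{\det V_I}{\det V_{[k]}}\Big)^2\ge0.
\end{equation}
The Gindikin--Karpelevich formula \cite[Ch.~IV, \S6]{Helgason}, for $SL_n(\R)$, says that jointly in $j$
\begin{equation}\label{E:GK}
H_j\eqd\sum_{l>j}\log\beta_{jl}-\sum_{i<j}\log\beta_{ij},\qquad\beta_{ij}\sim\mathrm{Beta}\big(\tfrac{j-i}2,\tfrac12\big)\text{ independent}.
\end{equation}
Thus $\E H_j=\psi(j/2)-\psi(M_j/2)$. Since $\psi'(z)-\psi'(z+\frac12)\le C/z^2$ for $z\ge\frac14$, we also have
\begin{equation}\label{E:Hlap}
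\log\E e^{\langle b,H-\E H\rangle}\le C\sum_{i<j}\frac{(b_i-b_j)^2}{(j-i)^2}\le C\|b\|_2^2,\qquad\|b\|_\infty\le\tfrac18.
\end{equation}
Taking expectations in \eqref{E:CB} yields
\begin{equation}\label{E:delta}
\delta_k:=\E\Delta_k=\sum_{j\le k}(\gamma_j-\bar y_j)\ge0,\qquad\delta_0=\delta_n=0.
\end{equation}
Finally, let $N_1<N$ and write $X_{N,n}=X'X_{N_1,n}$, using superscripts for the number of factors. Let $\widehat y'$ be the pointwise exponents of $X'$ in the basis of left singular vectors of $X_{N_1,n}$. They are independent of $X_{N_1,n}$. Evaluating $X_{N,n}$ on the top $k$ right singular vectors of $X_{N_1,n}$ shows that
\begin{equation}\label{E:split}
\sum_{j\le k}\big(y^{(N)}_j-y^{(N_1)}_j-\widehat y'_j\big)\ \text{ is nonnegative, with mean }\ \delta_k^{(N_1)}-\delta_k^{(N)}.
\end{equation}

\section{Concentration: Proof of Theorem \ref{T:conc}}\label{S:conc}
\subsection{Moving Each Factor to the End}
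Write $\Ent(g)=\E[g\log g]-\E g\log\E g$.

\begin{lemma}\label{L:tensor}
Let $B_1,\dots,B_r$ be independent invertible bi-invariant matrices. Let $f$ be a function of singular values such that $f(B_r\cdots B_1)$ has all exponential moments. Suppose that for every $i$, every invertible $z$ and all $|\theta|\le\theta_0$,
\begin{equation}\label{E:one}
\Ent\big(e^{\theta f(B_iz)}\big)\le v_i\theta^2\,\E e^{\theta f(B_iz)}.
\end{equation}
Then $f=f(B_r\cdots B_1)$ satisfies $\log\E e^{\theta(f-\E f)}\le\theta^2\sum_iv_i$ for $|\theta|\le\theta_0$.
\end{lemma}
\begin{proof}
Put $g=e^{\theta f}$ and $g_i=\E[g(B_r\cdots B_1)\mid B_1,\dots,B_i]$. Telescoping gives $\Ent(g)=\sum_i\E\Ent_{B_i}(g_i)$, where $\Ent_{B_i}$ is taken over $B_i$ alone. Let $Y=B_r\cdots B_{i+1}$. By \eqref{E:commute}, $g_i=\E_Yg(B_i\cdots B_1Y)$. The functional $\Ent$ is convex, so \eqref{E:one} with $z=B_{i-1}\cdots B_1Y$ gives
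\[\E\Ent_{B_i}(g_i)\le\E\Ent_{B_i}\big(g(B_iz)\big)\le v_i\theta^2\,\E g(B_iz)=v_i\theta^2\,\E g.\]
The last equality is \eqref{E:commute} again. Hence $\frac d{d\theta}(\theta^{-1}\log\E e^{\theta f})=\Ent(g)/(\theta^2\E g)\le\sum_iv_i$. Integrating from $0$ (Herbst's argument) finishes the proof.
\end{proof}

\subsection{The Effect of One Block}
Fix $\ell\le n$ and a $C^1$ function $F$ with $\|\nabla F\|_\infty\le1$ and $\|\nabla F\|_2^2\le w$. To avoid questions of integrability, we regularize $B_{\nu,L}$ by replacing $(\Gamma^T\Gamma)^{-1}$ with $\Omega:=(\Gamma^T\Gamma+\eps I)^{-1}$. No bound below depends on $\eps>0$.

Let $T=\Diag(T_1\ge\dots\ge T_n)$ list the squared singular values of an invertible matrix $z$. The squared singular values of $B_{\nu,L}z$ have the law of the eigenvalues $\tau_1\ge\dots\ge\tau_n$ of
\[T':=T^{1/2}(I+G\Omega G^T)T^{1/2}.\]
Put $f(G,\Gamma):=F(\log\tau_\ell,\dots,\log\tau_n)$. This function is locally Lipschitz and grows at most logarithmically. By continuity we may assume that the $T_i$ are distinct. Then $T'$ has simple spectrum for almost every $(G,\Gamma)$, since its discriminant is rational and is nonzero at $G=0$.

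\begin{lemma}\label{L:grad}
Let $0\le r\le(\ell-L)_+$. Let $\widehat G$ consist of the first $r$ rows of $G$ and all rows of $\Gamma$, and let $\sigma_1\ge\dots\ge\sigma_L$ be its singular values. Then almost everywhere
\[\|\nabla f\|_2\le4\sqrt{\min\{w,L\}}/\sigma_L.\]
Moreover $f$ is $4$-Lipschitz in each $\log\sigma_b$ when the singular vectors of $\widehat G$ and the other rows of $G$ are fixed.
\end{lemma}
\begin{proof}
For $i\ge\ell$ let $\phi_i$ be a unit eigenvector of $T'$ for $\tau_i$. Put $\alpha_i=T^{1/2}\phi_i/\sqrt{\tau_i}$ and $\zeta_i=\Omega G^T\alpha_i$, and let $\mathsf A,\mathsf Z$ be the matrices with these columns. The relations $\phi_i^TT'\phi_j=\tau_i\mathbf 1_{i=j}$ read $\mathsf A^T\mathsf A+\mathsf Z^T(\Gamma^T\Gamma+\eps I)\mathsf Z=I$. Therefore $\mathsf U:=\binom{\mathsf A}{-\Gamma\mathsf Z}$ has operator norm at most $1$. First-order perturbation theory gives
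\[d\log\tau_i=2\alpha_i^T\,dG\,\zeta_i-2(\Gamma\zeta_i)^Td\Gamma\,\zeta_i,\qquad\text{so}\qquad\nabla f=2\,\mathsf U\Diag(\nabla F)\,\mathsf Z^T.\]
The eigenvalue equation is
\[G\mathsf Z=T^{-1}\mathsf A\Diag(\tau_i)_{i\ge\ell}-\mathsf A.\]
Since $T'-T$ has rank at most $L$, we have $T_j\ge\tau_\ell$ for $j\le r$. So the first $r$ rows of $T^{-1}\mathsf A\Diag(\tau_i)$ form a matrix of norm at most $1$. It follows that
\[\|\widehat G\mathsf Z\|\le2,\qquad\|\mathsf Z\|\le2/\sigma_L.\]
Using either $\|\nabla F\|_2^2\le w$, or $\|\nabla F\|_\infty\le1$ and $\operatorname{rank}\mathsf Z\le L$, we obtain the first claim. For the second, let $e_b$ be the $b$th left singular vector of $\widehat G$, and let $\widehat{\mathsf U}$ consist of the rows of $\mathsf U$ corresponding to $\widehat G$. Then
\[\sigma_b\,\partial f/\partial\sigma_b=2\,e_b^T\widehat{\mathsf U}\Diag(\nabla F)(\widehat G\mathsf Z)^Te_b,\]
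which has absolute value at most $4$.
\end{proof}

\begin{proposition}\label{P:block}
Put $d:=\nu+\max\{L,\ell\}$. The inequality $\Ent(e^{\theta f})\le v\theta^2\E e^{\theta f}$ holds
\begin{enumerate}
\item[(a)] with $v=C\min\{w,L\}/d$ and $|\theta|\le d/32$, if $d\ge\max\{8,2L\}$;
\item[(b)] with $v=C$ and $|\theta|\le c$, if $L=1$ and $\nu\le3$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Take $r=(\ell-L)_+$, so that $\widehat G$ is a $d\times L$ standard Gaussian matrix. The Gaussian log-Sobolev inequality and Lemma \ref{L:grad} give
\[\Ent(e^{\theta f})\le8\theta^2\min\{w,L\}\,\E[\sigma_L^{-2}e^{\theta f}].\]
It remains to show that $\E[\sigma_L^{-2}e^{\theta f}]\le\frac Cd\E e^{\theta f}$. The vector $\sigma$ is independent of the singular vectors of $\widehat G$, and has density proportional to
\[\prod_b\sigma_b^{d-L}e^{-\sigma_b^2/2}\prod_{b<b'}(\sigma_b^2-\sigma_{b'}^2)_+.\]
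Write $\E_d$ for expectation under this law. Every factor is log-supermodular, so the FKG inequality \cite{KR} applies: an increasing and a decreasing function of $\sigma$ are negatively correlated. Let $a=\lceil4|\theta|\rceil\le d/4$. By Lemma \ref{L:grad}, the function $\Theta(\sigma):=\E[e^{\theta f}\mid\sigma]\prod_b\sigma_b^a$ is increasing in each coordinate. Thus
\[\frac{\E[\sigma_L^{-2}e^{\theta f}]}{\E e^{\theta f}}=\frac{\E_{d-a}[\sigma_L^{-2}\Theta]}{\E_{d-a}\Theta}\le\E_{d-a}\,\sigma_L^{-2}\le\frac Cd.\]
The last step uses $d-a-L\ge d/4$ and the standard bound $\E_{d'}\sigma_L^{-2}\le Cd'/(d'-L)^2$ for $d'\ge L+2$ \cite[Prop.~A.3]{HMT}.

(b) Take $r=0$. Now $f$ depends on $G$ and $\sigma=\|\Gamma\|_2$. By Lemma \ref{L:grad}, $|f(G,\sigma)-f(G,1)|\le4|\log\sigma|$, and $f(\cdot,1)$ is $4$-Lipschitz. Hence $\E e^{c|f-\E f|}\le C$. For $\xi=\theta(f-\E f)$ and small $|\theta|$ we get
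\[\Ent(e^\xi)\le\E[\xi e^\xi-e^\xi+1]\le\E[\xi^2e^{|\xi|}]\le C\theta^2\le C\theta^2\E e^\xi.\qedhere\]
\end{proof}

\subsection{Summing over Blocks}
We prove \eqref{E:laplace}. After mollifying, we may assume that $F$ is $C^1$. Put $\ell=M_k$. The numbers $-y_k,\dots,-y_1$ are the logarithms of the squared singular values of $X_{N,n}^{-1}$ with indices $\ell,\dots,n$. So $2NF(\Lambda_k)$ is a function of $X_{N,n}^{-1}$ of the type just considered.

Factor each $A_i^{-1}$ by Lemma \ref{L:factor}. If $\ell\ge8$, put $\nu_0=\lfloor\ell/2\rfloor$ and start with the block $B_{0,\nu_0}$. If $\ell<8$, put $\nu_0=4$ and start with $B_{0,1},\dots,B_{3,1}$. In both cases continue with the blocks $\nu=L=2^i\nu_0$, $i\ge0$. Proposition \ref{P:block} applies to every block for $|\theta|\le c\ell$. The constants $v$ for one $A_i^{-1}$ sum to at most
\[C\sum_{i\ge0}\min\Big\{1,\frac w{2^i\ell}\Big\}\le C\log\Big(1+\frac w\ell\Big).\]
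Stop the factorization at a finite level $\nu$, replace each remaining factor $C_\nu$ by $\nu^{-1/2}I$, and regularize the blocks. Lemma \ref{L:tensor} gives \eqref{E:laplace} for the resulting product. Its singular values converge in law to those of $X_{N,n}^{-1}$ as $\nu\to\infty$ and $\eps\to0$. The uniform bound on centered Laplace transforms makes the means converge, and Fatou's lemma gives \eqref{E:laplace}.

For $F=\sum_{j=m}^kx_j$ we take $w=k-m+1$ and note that $\log(1+w/M_k)\le v_{m,k}$. Chernoff's bound yields \eqref{E:sums}, and letting $\theta\to0$ yields the upper bound on the variance.\qed

\section{Means: Proof of Theorem \ref{T:mean}}\label{S:mean}
By \eqref{E:delta}, the task is to bound $\delta_k$. Put $a_k:=1+M_k/N$. Since $\bar y_j$ and $\gamma_j$ decrease in $j$, averaging over $r$ consecutive indices in \eqref{E:delta} gives
\begin{equation}\label{E:avg}
\bar y_j\ge\gamma_{j+r-1}-\frac{\delta_{j+r-1}}r\quad(r\le M_j),\qquad\bar y_j\le\gamma_{j-r+1}+\frac{\delta_{j-r}}r\quad(r\le j).
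\end{equation}

\begin{proposition}\label{P:delta}
For all $N,n,k$ we have $\delta_k\le Ca_ke^{-cN/M_k}$.
\end{proposition}
\begin{proof}
\emph{Step 1: $\delta_k\le CM_k$.} By \eqref{E:split}, $\delta_k$ decreases in $N$, so let $N=1$. It is known that $\Pb(s_j>CtM_j/n)\le e^{-ctM_j}$ for $t>1$ \cite{Szarek,Wei}. Hence $\bar y_j\le2\log(M_j/n)+C\le\gamma_j+C$, and $\delta_k=\sum_{j>k}(\bar y_j-\gamma_j)\le CM_k$. This proves the proposition for bounded $N$. From now on $N$ exceeds a large constant.

\emph{Step 2: a bound in terms of gaps.} The ratio $\det V_I/\det V_{[k]}$ has the same law as the corresponding ratio for an $n\times k$ Gaussian matrix. Let $|I\setminus[k]|=r$ and condition on the $k-r$ common rows. Up to sign, the ratio is then a quotient of two independent $r\times r$ Gaussian determinants. Therefore
\[\E|\det V_I/\det V_{[k]}|^{1/2}=\prod_{i\le r}\E\chi_i^{1/2}\,\E\chi_i^{-1/2}\le C^r.\]
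By Jensen's inequality and subadditivity of $x^{1/4}$, for any $u$,
\[\E[\Delta_k\mid y]\le4\log\E[e^{\Delta_k/4}\mid y]\le4\sum_{i\le k}\log\big(1+Ce^{(u-y_i)/4}\big)+4\sum_{l>k}\log\big(1+e^{(y_l-u)/4}\big).\]
The choice $u=(y_k+y_{k+1})/2$ gives
\begin{equation}\label{E:gaps}
\delta_k\le C\sum_{i\le k}\E e^{-(y_i-y_{k+1})/8}+C\sum_{l>k}\E e^{-(y_k-y_l)/8}.
\end{equation}
Call a pair $i<l$ \emph{separated} if $\bar y_i-\bar y_l\ge g:=\frac N{48}\log(M_i/M_l)$. Note that $g\ge cN/M_l$. For such a pair, \eqref{E:laplace} with $w=2$ gives $\Pb(y_i-y_l\le g/2)\le2e^{-cg}$. Hence $\E e^{-(y_i-y_l)/8}\le C(M_l/M_i)^{cN}$. As $N$ is large, the separated pairs contribute to \eqref{E:gaps} at most
\[C\sum_{r\ge1}\Big(\big(1+r/M_{k+1}\big)^{-cN}+e^{-cNr/M_k}\Big)\le Ca_ke^{-cN/M_k}.\]
Every other term is at most $C$.

\emph{Step 3: few pairs are not separated.} Suppose that $M_i\ge8M_l$. Use the first inequality of \eqref{E:avg} at $i$ with $r=\lceil M_i/2\rceil$, and the second at $l$ with $r=M_l$. By Step 1 and \eqref{E:mu},
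\[\bar y_i-\bar y_l\ge N\log\frac{M_i}{4M_l}-C\ge g.\]
Suppose now that $M_i<8M_l$. Then the pair is separated as soon as
\begin{equation}\label{E:near}
\bar y_i-\bar y_l\ge\frac{N(l-i)}{6M_i}.
\end{equation}
Let $D:=\max_k\delta_k/a_k$. If $l-i\ge3$, then \eqref{E:avg} with $r=\lfloor(l-i)/3\rfloor$ gives
\[\bar y_i-\bar y_l\ge\frac{N(l-i)}{3M_i}-\frac{12Da_i}{l-i}.\]
Since $1/a_i\le N/M_i$, inequality \eqref{E:near} holds when $l-i\ge(3+9\sqrt D)a_i$. So at most $C(1+\sqrt D)a_k$ pairs in \eqref{E:gaps} are not separated. This gives $D\le C(1+\sqrt D)$, and hence $D\le C$.

The proposition follows when $N/M_k$ is bounded. If $N/M_k$ is large, take a pair in \eqref{E:gaps} with $M_i<8M_l$. Then $M_i\le8M_k$, and \eqref{E:avg} with $r=1$ gives $\bar y_i-\bar y_l\ge N(l-i)/M_i-C$, which implies \eqref{E:near}. So all pairs are separated, and Step 2 finishes the proof.
\end{proof}

We now prove Theorem \ref{T:mean}. If $N\ge M_j$, then $|\bar y_j-\gamma_j|=|\delta_j-\delta_{j-1}|\le Ce^{-cN/M_j}$. Also $n/N\le j+1$, so \eqref{E:mean} follows.

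Let $N<M_j$ and take $r=\lceil M_j/(2N)\rceil$ in \eqref{E:avg}. The terms $\delta/r$ are $O(1)$, and so is $N(\mu_{n,j\pm(r-1)}-\mu_{n,j})$. The first inequality gives the lower bound in \eqref{E:mean}, because $r-1\le n/N$. If $j\ge M_j/N$, the second gives the upper bound, because $j-r+1\ge j/2$ and $n/N\le2j$.

If $j<M_j/N$, the upper bound amounts to $\bar y_j\le\log N+C$, and it suffices to treat $j=1$. Put $q=n/N\in[1,n]$. Since $\|X_{N,n}e_1\|^2\ge s_1^2V_{11}^2$ and $\E|V_{11}|^{2q}\ge(cq/n)^q$,
\[\E s_1^{2q}\le\Big(\frac n{cq}\Big)^q\big(\E(\chi_n^2/n)^q\big)^N\le\Big(\frac Nc\Big)^qe^{CNq^2/n}\le(CN)^q.\]
Jensen's inequality gives $\bar y_1\le\log N+C$.\qed

\subsection{The Variance Lower Bound in Theorem \ref{T:conc}}\label{S:varlow}
Let $w=k-m+1$ and $N\ge M_m$, and let all sums run over $m\le j\le k$. By \eqref{E:CB}, $\sum y_j=\sum\widehat y_j-\sum H_j-\Delta_k+\Delta_{m-1}$. The variable $\sum\widehat y_j$ is log-concave, so its centered $L^1$ norm is at least $c\sqrt{Nv_{m,k}}$. By \eqref{E:Hlap} and Proposition \ref{P:delta}, the other terms have centered $L^1$ norm at most $C\sqrt w$. Since $Nv_{m,k}\ge wN/M_m$, we get $\Var\sum y_j\ge cNv_{m,k}$ once $N/M_m$ is large.\qed

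\section{Rigidity: Proof of Theorem \ref{T:rigid}}\label{S:rigid}
We may assume that $n$ is large. Put $K:=\log^{10}n$ and $K_1:=\log^8n$.

\subsection{Transforms}
For $u=E+i\eta$ with $0<\eta<\pi$ and $y\in\R$, let $q=q(u,y):=e^u/(e^u-e^y)$. Primes denote derivatives in $u$. Direct computation gives $q'=q-q^2$, $|q|\le C/\eta$, and
\begin{equation}\label{E:q}
|q'|=\frac1{2(\cosh(E-y)-\cos\eta)},\qquad-\im q=|q'|\sin\eta,\qquad\re q=|q|^2-|q'|\cos\eta.
\end{equation}
For a measure $\varrho$ of mass $n$ on $\R$, put
\[P(u):=\int q\,d\varrho,\qquad\kappa(u):=-\im P(u),\qquad\Phi(u):=\int\arg(e^u-e^y)\,d\varrho(y).\]
Then $\Phi$ is the imaginary part of a primitive of $P$. For $\eta\le2$,
\begin{equation}\label{E:count}
\big|\pi\varrho((E,\infty))-\Phi(u)+\eta\re P(u)\big|+\varrho([E-\eta,E+\eta])\le C\eta\kappa(u).
\end{equation}
It suffices to check this for a unit mass at $y$. If $|y-E|\le\eta$, the left side is bounded and $\eta|\im q|\ge c$. Otherwise
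\[\arg(e^u-e^y)-\pi\mathbf 1_{y>E}=\int_0^\eta\re q(E+it,y)\,dt=\eta\re q+O(\eta^2|q'|).\]

Let $\varrho_*$ be $n$ times the law of the logarithm of a Fuss--Catalan variable, and mark its transforms with a star. The moment generating series $B=P_*/n$ satisfies $B=1+e^{-u}B^{N+1}$. Thus $p=P_*(u)$ obeys, with principal branches,
\begin{equation}\label{E:FC}
u=\log p-\log(p-n)+N\log(p/n),\qquad\Phi_*(u)=\im\big[Np-n\log(p-n)\big].
\end{equation}
The second identity follows by integrating $p\,du=(N-\frac n{p-n})\,dp$ from $E=+\infty$.

\subsection{One Rank-One Step}
Multiplying a matrix by $B_{a-1,1}^{-1}$ changes its log squared singular values from $(y_i)$ to $(y_i^+)$. Write $q_i(u)=q(u,y_i)$. By the matrix determinant lemma,
\[\prod_i\frac{e^u-e^{y_i^+}}{e^u-e^{y_i}}=\frac{\Xi(u)}{\xi_0+\dots+\xi_n},\qquad\Xi(u):=\xi_0+\sum_{i=1}^n\xi_iq_i(u),\]
where $\xi_0\sim\chi^2_a$ and $\xi_i\sim\chi_1^2$ are independent. So the transforms of the two counting measures satisfy $P^+=P+\Xi'/\Xi$ and $\Phi^+=\Phi+\arg\Xi$.

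\begin{lemma}\label{L:step}
Let $p=P(u)$ and $\kappa=\kappa(u)$, and suppose that $\kappa\eta$ exceeds a large constant. Put
\[h:=\frac1{a+p},\qquad u^+:=u-h,\qquad\omega:=\frac{\kappa|h|^2}{\sin\eta},\qquad\eps:=\frac{|h|}\eta.\]
There are an event $\mathcal G$ and centered variables $\mathsf m_1,\mathsf m_2$ such that
\[\eta\,(P^+(u^+)-p)=\mathsf m_1+\mathsf r_1,\qquad\Phi^+(u^+)-\Phi(u)-\im[\log(a+p)-hp]=\mathsf m_2+\mathsf r_2,\]
where for all $r\ge2$
\[\|\mathsf m_i\|_{L^r}\le Cr^2\sqrt\omega,\qquad\|\mathsf r_i\mathbf 1_{\mathcal G}\|_{L^r}\le Cr^3\omega,\qquad\Pb(\mathcal G^c)\le(Cr\sqrt\eps)^r.\]
\end{lemma}
\begin{proof}
Put $\rho:=\sum_i|q_i'(u)|=\kappa/\sin\eta$, so that $\omega=|h|^2\rho$. We have $|h|\le1/\kappa$, so $\eps$ is small. Also $|h|\rho\le C/\eta$. This is clear for $\eta\le3\pi/4$, and for larger $\eta$ it follows from $\re p\ge\rho/\sqrt2$, which is a consequence of \eqref{E:q}. Together with $\rho\ge\eta^{-2}$ this gives
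\[\eps^2\le\omega\le C\eps.\]
By \eqref{E:q}, $a+\sum|q_i|^2\le|a+p|+\rho$. On the segment $[u,u^+]$ the moduli $|q_i|$ and $|q_i'|$ change by bounded factors, and $|q_i''|\le C|q_i'|/\eta$. Define
\[e:=h\Big(\xi_0-a+\sum_i(\xi_i-1)q_i(u^+)\Big),\qquad b:=h\sum_i(\xi_i-1)q'_i(u^+)-hP'(u)\,e.\]
Using the bounds just listed and $|q_i'|\le C/\eta^2$, we find
\[\E|e|^2\le C\eps,\qquad\E|b|^2\le C\omega/\eta^2,\qquad|\E be|\le C\omega/\eta.\]
Next, $\im h=\kappa|h|^2\le\omega$ and $\sum(\im q_i)^2\le C\rho$. These give
\[\E(\im e)^2\le C\kappa^2|h|^2\eps+C|h|^2\rho\le C\omega.\]
Since $q^2=q-q'$, we also have $\E e^2=2h^2(a+P(u^+)-P'(u^+))=2h+O(\omega)$, and so $|\im\E e^2|\le C\omega$. The variables $e$, $b$ and $\im e$ are linear in independent centered $\chi_1^2$ variables. Their $L^r$ norms are therefore at most $Cr$ times their $L^2$ norms.

Let $\mathcal G=\{|e|\le1/4\}$; Markov's inequality bounds $\Pb(\mathcal G^c)$. Taylor's formula gives
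\[h\Xi(u^+)=1+e+O(\omega),\qquad P(u^+)-p=-hP'(u)+O(\omega/\eta),\qquad hP'(u^+)=hP'(u)+O(\omega/\eta).\]
On $\mathcal G$ the terms $\pm hP'(u)$ cancel, and
\[P^+(u^+)-p=\frac b{1+e+O(\omega)}+O\Big(\frac\omega\eta\Big)=b-be+O\Big(|b|(\omega+|e|^2)+\frac\omega\eta\Big).\]
Similarly $\Phi(u^+)-\Phi(u)=-\im(hp)+O(\omega)$, and on $\mathcal G$
\[\arg\Xi(u^+)=\arg(a+p)+\im\big(e-\tfrac12e^2\big)+O\big(\omega+|e|^2|\im e|\big).\]
Take $\mathsf m_1=\eta(b-be+\E be)$ and $\mathsf m_2=\im(e-\frac12e^2+\frac12\E e^2)$. The claims follow from H\"older's inequality, $|\im e^2|\le2|e||\im e|$ and $\eps\sqrt\omega\le\omega$.
\end{proof}

\subsection{Following a Characteristic}
\begin{proposition}\label{P:dense}
If $\kappa_*(E+i)\ge K$, then $\#\{j:y_j>E\}=\varrho_*((E,\infty))+O(K)$ with probability at least $1-Ce^{-\log^2n}$.
\end{proposition}
\begin{proof}
As $\varrho_*$ has no atoms, $\eta\kappa_*(E+i\eta)\to0$ when $\eta\to0$. So there is $u=E+i\eta$ with $\eta\le1$ such that $p=P_*(u)$ and $\kappa=\kappa_*(u)$ satisfy $\kappa\eta=K$. Write $p=|p|e^{-i\varphi}$.

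Fix a large integer $R$. Start with all $n$ points at $N\log(R/n)$ and perform $T=NR$ rank-one steps, whose parameters $a_0,\dots,a_{T-1}$ run $N$ times through $1,\dots,R$. Let $\varrho_t,P_t,\Phi_t$ describe the state at time $t$. By Lemma \ref{L:factor}, the final points converge in law to $(y_j)$ as $R\to\infty$. It suffices to prove the estimate for $\varrho_T$, for all large $R$.

\emph{The deterministic characteristic.} Put $u_0=N\log(R/n)+\log p-\log(p-n)$, so that $P_0(u_0)=p$. By \eqref{E:FC}, $\eta_0:=\im u_0=\eta+N\varphi$. Also $\eta_0<\pi-\varphi$, since $\arg(p-n)>-\pi$. In particular $N\varphi<\pi$ and $\re p>0$. From $|p|\le Cn/\eta_0$ we get $\kappa\le|p|\varphi\le Cn$, so $\eta\ge1/n$. Applying \eqref{E:q} to $P_0(u_0)$ gives $\pi-\eta_0\ge1/n$. Define
\[\bar h_t=\frac1{a_t+p},\qquad\bar u_t=u_0-\sum_{s<t}\bar h_s,\qquad\bar\eta_t=\im\bar u_t=\eta_0-\kappa\sum_{s<t}|\bar h_s|^2.\]
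The function $\kappa/|a+p|^2$ decreases in $a\ge0$ and has integral $\varphi$. Comparing sums over $a$ with integrals gives, for large $R$,
\begin{equation}\label{E:det}
\bar\eta_t\ge\eta,\qquad|\bar u_T-u|\le4/\kappa,\qquad|p|(\bar\eta_T-\eta)\le4.
\end{equation}
The function $\im[\log(a+p)-p/(a+p)]$ has integral $R\arg(R+p)$ over $[0,R]$, which tends to $\im p$. Its derivative in $a$ is at most $4\kappa/|a+p|^2$ in absolute value. As $\Phi_0(u_0)=-n\arg(p-n)$, we obtain from \eqref{E:FC}
\begin{equation}\label{E:action}
\Phi_0(u_0)+\sum_{t<T}\im[\log(a_t+p)-\bar h_tp]=\Phi_*(u)+O(1).
\end{equation}
Each step $\bar\eta_t-\bar\eta_{t+1}$ is at most $\min\{1/\kappa,\varphi\}\le\min\{\eta,\pi-\eta_0\}$. So the numbers $\omega_t:=(\bar\eta_t-\bar\eta_{t+1})/\sin\bar\eta_t$ satisfy
\[\sum_t\omega_t\le C\int_{1/n}^{\pi-1/n}\frac{dx}{\sin x}\le C\log n.\]

\emph{The random characteristic.} Put $p_t=P_t(u_t)$, $h_t=1/(a_t+p_t)$, $u_{t+1}=u_t-h_t$ and $\eta_t=\im u_t$. Stop as soon as $|p_t-p|>K_1/\bar\eta_t$, or after a step in which $\mathcal G$ fails.

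Before stopping, $|p_t-p|\le\kappa/2$. Hence $|h_t|\asymp|\bar h_t|$, $-\im p_t\asymp\kappa$ and $|h_t-\bar h_t|\le CK_1\omega_t/\kappa$. Summing,
\begin{equation}\label{E:close}
|u_t-\bar u_t|\le CK_1\log n/\kappa\le\eta/10.
\end{equation}
Moreover $\eta_0-\eta_t\asymp\eta_0-\bar\eta_t$. Thus $\eta_t\asymp\bar\eta_t$ and $\sin\eta_t\asymp\sin\bar\eta_t$. So Lemma \ref{L:step} applies at time $t$, with $\omega\le C\omega_t$ and $\eps\le\eps_t:=C|\bar h_t|/\eta\le C/K$.

Take $r=\log^2n$. Since $\sum\eps_t^2\le C/(\kappa\eta^2)\le Cn$, the probability that $\mathcal G$ fails at some step is at most $Cn(Cr)^r(C/K)^{r/2-2}\le e^{-r}$. For the stopped sums, the inequalities of Doob and Burkholder bound the $L^r$ norm of the maximal martingale part by $Cr^3(\sum\omega_t)^{1/2}$. The remainders contribute at most $Cr^3\sum\omega_t$. Hence, with probability at least $1-Ce^{-r}$ and for all $t$ up to the stopping time,
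\[\Big|\sum_{s<t}\bar\eta_s(p_{s+1}-p_s)\Big|+\Big|\Phi_t(u_t)-\Phi_0(u_0)-\sum_{s<t}\im[\log(a_s+p_s)-h_sp_s]\Big|\le C\log^7n.\]
As $\bar\eta_s$ decreases, summation by parts gives $\bar\eta_t|p_t-p|\le C\log^7n<K_1$. On this event, therefore, the process is never stopped.

\emph{Conclusion.} Expanding the logarithm around $a_t+p_t$, the first-order terms cancel:
\[\log(a_t+p_t)-h_tp_t=\log(a_t+p)-h_tp+O\big(|\bar h_t|^2K_1^2/\bar\eta_t^2\big).\]
These errors sum to $O(K_1^2/(\kappa\eta))=O(K)$. With \eqref{E:action} and \eqref{E:close} we find
\[\Phi_T(u_T)=\Phi_*(u)+\im[p(u_T-\bar u_T)]+O(K)=\Phi_*(u)+(\eta_T-\bar\eta_T)\re p+O(K).\]
Now use $\eta_T|p_T-p|\le CK_1$ and the last bound in \eqref{E:det}. We get
\[\Phi_T(u_T)-\eta_T\re p_T=\Phi_*(u)-\eta\re p+O(K).\]
Apply \eqref{E:count} to $\varrho_T$ at $u_T$ and to $\varrho_*$ at $u$. Since $|\re u_T-E|\le\eta_T$ by \eqref{E:det} and \eqref{E:close}, this gives $\varrho_T((E,\infty))=\varrho_*((E,\infty))+O(K)$.
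\end{proof}

\subsection{Proof of \eqref{E:rigid}}
Define $Q(v)$ by $\varrho_*((Q(v),\infty))=nv$, and put $\bar Q(v):=(N+1)\log(1-v)-\log(v+1/N)$. Theorem \ref{T:mean} gives $\bar y_j=\bar Q(j/n)+O(1+N/M_j)$ for $j<n$. Letting $n\to\infty$ with $N$ fixed, and using Theorem \ref{T:conc}, we see that $Q=\bar Q+O(1)$ uniformly in $N$ and $v$.

By Theorem \ref{T:conc}, with probability at least $1-2ne^{-c\log^2n}$ we have $|y_j-\bar y_j|\le1+2(\log^2n)N/M_j$ for all $j$. Let $r=\lceil\log^3n\rceil$. Since $-\bar Q'(v)\ge N/(1-v)$, on this event
\[Q\Big(\frac{j+r}n\Big)-C_0\le y_j\le Q\Big(\frac{j-r}n\Big)+C_0,\qquad r<j<n-r,\]
for a universal $C_0$. Hence, for every $E$,
\[\big|\#\{j:y_j>E\}-\varrho_*((E,\infty))\big|\le\varrho_*([E-C_0,E+C_0])+Cr\le C\kappa_*(E+i)+Cr.\]
This is $O(K)$ whenever Proposition \ref{P:dense} does not apply. A union bound over the points $E=Q(j/n)$, together with monotonicity, proves \eqref{E:rigid}.\qed

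\subsection{Proof of \eqref{E:edge}}
Put $u_+=\log x_+$, $\eps=(N/n)^{2/3}\log^{12}n$ and $u=u_++\eps$. For real $x\ge u_+$ write $P_*(x)=n(1+b(x)/N)$, so that $0<b\le1$ and $b(u_+)=1$. By \eqref{E:FC},
\[x-u_+=(N+1)\log\frac{N+b}{N+1}-\log b\le b-1-\log b.\]
Therefore $1-b(x)\ge\min\{\frac12,\sqrt{x-u_+}\}$. The function $\Psi(x):=-\int\log(1-e^{y-x})\,d\varrho_*(y)$ has derivative $-nb/N$ and equals $n[(N+1)\log(1+b/N)-b]$.

Let $m=\lceil n/(2N)\rceil$, and let $Y$ be the coefficient of $z^m$ in $\prod_j(1-zs_j^2)^{-1/2}$. For an independent standard Gaussian vector $g$ we have $Y=\E_g\|X_{N,n}g\|^{2m}/(2^mm!)$. Hence
\[\E Y=\frac{(n/2)^m}{m!}\prod_{i<m}\Big(1+\frac{2i}n\Big)^{N+1}.\]
The first factor is at most $(eN)^m$, and $\sum_{i<m}\log(1+2i/n)\le\Psi(u_+)/(2N)+1/N$. Since $\Psi(u_+)/(2N)\le m(u_+-1-\log N)$, we get
\begin{equation}\label{E:EY}
\log\E Y\le mu_++\tfrac12\Psi(u_+)+2.
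\end{equation}
Suppose that $y_1\ge u$ and that \eqref{E:rigid} holds. Then $y_j\ge Q((j+K')/n)$ for $j<n-K'$, with an integer $K'=O(K)$. Put $\beta_j=e^{Q((j+K')/n)-u}$ for $2\le j<n-K'$. As $Y$ increases in each $s_j$, it is at least $e^{mu}$ times the coefficient of $z^m$ in $(1-z)^{-1/2}\prod_j(1-z\beta_j)^{-1/2}$.

The coefficients of $(1-z)^{-1/2}$ up to order $m$ are at least $1/(2m)$. The function $\prod_j(\frac{1-\beta_j}{1-z\beta_j})^{1/2}$ generates a nonnegative integer variable with mean
\[\frac12\sum_j\frac{\beta_j}{1-\beta_j}\le\frac12(P_*(u)-n)\le m.\]
By Markov's inequality, this variable is at most $m$ with probability at least $1/(m+1)$. Consequently
\[\log Y\ge mu-\frac12\sum_j\log(1-\beta_j)-C\log n\ge mu+\frac12\Psi(u)-CK\log n.\]
By \eqref{E:EY} and Markov's inequality, the event under consideration has probability at most
\[\exp\Big(CK\log n-\frac n{2N}\int_{u_+}^u(1-b(x))\,dx\Big)\le\exp\Big(CK\log n-c\frac nN\min\{\eps,\eps^{3/2}\}\Big)\le e^{-c\log^{12}n}.\]
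This completes the proof of Theorem \ref{T:rigid}.\qed

\section{The Triangle Law: Proof of Theorem \ref{T:global}}\label{S:global}
\emph{Upper bounds.} Put $\ell_M:=2\lambda_{n-M+1}$, which increases in $M$. Then
\[\mathcal K\le\frac1n+\max_M\Big|\min\{1,e^{\ell_M}\}-\frac Mn\Big|.\]
By \eqref{E:mean} and \eqref{E:mu}, $|\E\ell_M-\log(M/n)|\le C\eps_0n/M$. Let $C\eps_0\le\eps\le1$ and $r=\lfloor\eps n/10\rfloor$. Consider the windows $br<M\le(b+1)r$, for integers $b\ge1$ with $(b+1)r\le n$.

On window $b$ the bias above is at most $1/(10b)$. By \eqref{E:sums}, the average of $\ell_M$ over the window is within $1/(10b)$ of its mean, except with probability $2e^{-cNr^2/b}\le2e^{-cn^2N\eps^3}$. The average then lies between $\log\frac{(b-1)r}n$ and $\log\frac{(b+2)r}n$. If this holds for all $b$, monotonicity gives $\mathcal K\le(3r+1)/n<\eps$.

There are at most $20/\eps\le20N$ windows, and $n^2N\eps^3\ge C^3\log(2N)$. So the union bound is absorbed in the exponent. Integrating the resulting tail bound gives $\E\mathcal K\le C\eps_0$.

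\emph{Lower bound on the mean.} Always $\mathcal K\ge1/(2n)$, so we may assume that $n\log(2N)/N$ is large. If $N$ exceeds a large constant, take $j=\lfloor c_0n\log N/N\rfloor$ with $c_0$ small. Then $\bar y_j\ge\frac12\log N$ by \eqref{E:mean}, while $\Var y_j\le CN/n\le\log N$. With probability at least $1/2$ we have $y_j>0$, and then $\mathcal K\ge j/n$.

If $N$ is bounded, take $M=\lfloor c_0n\rfloor$. Then $\E\ell_M\le(1+1/N)\log c_0+C\le\log(c_0/4)-1$ for small $c_0$, and $\Var\ell_M$ is small because $n$ is large. So $\mathcal K\ge c_0/4$ with probability at least $1/2$.

\emph{Lower bound on the tail.} Let $r=\lceil\eps n\rceil$ and $k=Ar$, where $A$ is a large integer constant and $\eps$ is small in terms of $A$. The variable $S=\sum_{j\le k}\widehat y_j$ has mean at least $-CNk^2/n$. Its centered log-Laplace transform is $\asymp\theta^2Nk/n$ for $0\le\theta\le n$. The Paley--Zygmund inequality for $e^{\theta S}$ with $\theta=Ck$, and the bound $\sum_{j\le k}y_j\ge S$, give
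\[\Pb\Big(\sum_{j\le k}\lambda_j\ge\frac{k^2}n\Big)\ge\frac14e^{-C_1Nk^3/n},\]
with $C_1$ independent of $A$. On the other hand $\E\sum_{j\le r}\lambda_j\le Cr\eps_0\le k^2/(2n)$. So by \eqref{E:sums},
\[\Pb\Big(\sum_{j\le r}\lambda_j\ge\frac{k^2}n\Big)\le2e^{-cANk^3/n}.\]
For large $A$, the first event occurs without the second with probability at least $e^{-Cn^2N\eps^3}$. In that case $\lambda_r>0$, and $\mathcal K\ge r/n\ge\eps$.\qed

\section{Asymptotic Normality: Proof of Theorem \ref{T:normal}}\label{S:normal}
Put $t:=N/n$ and restrict all vectors to their first $k$ coordinates. We must compare $y$ with $Z\sim\mathcal N(\gamma,N\Diag\psi'(M_j/2))$. We use two standard facts.

First, a sum of $N$ iid log-concave variables has relative entropy at most $C/N$ with respect to the Gaussian of the same mean and variance. This is the main theorem of \cite{ABBN}, combined with the Poincar\'e inequality for log-concave laws on the line \cite{Bobkov}. By Pinsker's inequality,
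\begin{equation}\label{E:eclt}
d_{TV}(\widehat y,\ Z+\E H)\le C\sqrt{k/N}.
\end{equation}
Second, the $\eps$-neighborhood of the boundary of a convex set in $\R^k$ has standard Gaussian measure at most $Ck^{1/4}\eps$ \cite{Ball}. As in \cite{HP}, it follows that for $t\ge1$ and any random vectors $U,\mathsf e$,
\begin{equation}\label{E:perturb}
d_{\mathcal C}(U+\mathsf e,Z)\le d_{\mathcal C}(U,Z)+Ck^{1/4}(\E\|\mathsf e\|_2)^{1/2}.
\end{equation}
By \eqref{E:CB} and Proposition \ref{P:delta}, for $t\ge1$,
\begin{equation}\label{E:yH}
\widehat y=y+H+\mathsf e,\qquad H\text{ independent of }y,\qquad\E\|\mathsf e\|_1\le Cke^{-ct}.
\end{equation}

\begin{lemma}\label{L:smooth}
Let $t\ge C\sqrt k$. Let $Z'$ be a Gaussian vector independent of $H$, with diagonal covariance at least $tI$. Then $d_{TV}(Z'+H,Z'+\E H)\le C\sqrt k/t$.
\end{lemma}
\begin{proof}
After normalizing, we compare $g+W$ with a standard Gaussian $g$. By \eqref{E:Hlap}, $\E e^{\langle b,W\rangle}\le e^{C_1\|b\|_2^2/t}$ for $\|b\|_\infty\le\sqrt t/8$. The event $\mathcal E=\{\|W\|_\infty\le\sqrt t/8\}$ therefore fails with probability at most $Cke^{-ct}$. Let $\phi$ be the density of $\Pb(g+W\in\cdot\,;\mathcal E)$ with respect to the law of $g$. With an independent copy $(W',\mathcal E')$,
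\[\E(\phi(g)-1)^2=\E\big[e^{\langle W,W'\rangle}\mathbf 1_{\mathcal E}\mathbf 1_{\mathcal E'}\big]-2\Pb(\mathcal E)+1\le\E\big[e^{C_1\|W\|_2^2/t}\mathbf 1_{\mathcal E}\big]-1+Cke^{-ct}.\]
Put $\beta=\sqrt{2C_1/t}$. On $\mathcal E$ we have $\|\beta W\|_\infty\le C$, and so
\[\E_g\big[e^{\beta\langle g,W\rangle}\mathbf 1_{\|\beta g\|_\infty\le\sqrt t/8}\big]\ge e^{C_1\|W\|_2^2/t}\big(1-Cke^{-ct^2}\big).\]
Averaged over $W$, the left side is at most $\E e^{2C_1^2\|g\|_2^2/t^2}\le1+Ck/t^2$. Hence $\E(\phi(g)-1)^2\le Ck/t^2$. Adding $\Pb(\mathcal E^c)$ gives the lemma.
\end{proof}

\emph{Proof of \eqref{E:normal}.} We may assume that $t\ge C\sqrt k$, so that $ke^{-ct}\le C\sqrt k/t$. Take $N_1=\lfloor N/2\rfloor$ in \eqref{E:split} and put $U=y^{(N_1)}+\widehat y'$. By Proposition \ref{P:delta}, $\E\|y-U\|_1\le Cke^{-ct}$. By \eqref{E:yH} for $N_1$ factors,
\[\widehat y\eqd\widehat y^{(N_1)}+\widehat y'=y^{(N_1)}+H+\mathsf e+\widehat y',\]
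where $\widehat y'$ is independent of the other three terms.

We now make four changes, measuring their cost in total variation. Replacing $\widehat y'$ by a matching Gaussian $Z'$ costs $C\sqrt{k/N}$. Dropping $\mathsf e$, which is independent of $Z'$, costs $C\E\|\mathsf e\|_2$. Replacing $H$ by $\E H$ costs $C\sqrt k/t$, by Lemma \ref{L:smooth} and the independence of $H$ and $y^{(N_1)}$. Restoring $\widehat y'$ costs $C\sqrt{k/N}$. The result is $U+\E H$. With \eqref{E:eclt} we get
\[d_{TV}(U,Z)\le C\big(\sqrt k/t+\sqrt{k/N}\big),\]
and \eqref{E:perturb} yields \eqref{E:normal}. Since $k/N\le1/t$, this also proves that $t/\sqrt k\to\infty$ is sufficient.

\emph{Necessity.} Suppose that $k\ge2$, that $t/\sqrt k$ is bounded along a subsequence, and that $d_{\mathcal C}(y,Z)\to0$. We may assume that $t$ converges in $[0,\infty]$.

If $t\to0$, then $\bar y_1-\gamma_1=\log t+O(1)\to-\infty$, while $y_1$ and $Z_1$ have variance $O(t)$. This is a contradiction. If the limit is positive and finite, then $\gamma_1-\gamma_2$ is bounded and $\Var(Z_1-Z_2)$ is bounded below. So $\Pb(Z_1<Z_2)$ is bounded below, whereas $y_1\ge y_2$ always.

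Let $t\to\infty$. Keep only the first $k'=\min\{\lfloor k/2\rfloor,\lfloor t^2\rfloor\}$ coordinates. Then $k'\to\infty$ and $\sqrt{k'}/t$ is bounded below. By \eqref{E:eclt}--\eqref{E:yH}, $d_{\mathcal C}(y+H,Z+\E H)\to0$. Taking $Z$ independent of $H$, we also have $d_{\mathcal C}(y+H,Z+H)\le d_{\mathcal C}(y,Z)\to0$. Thus $d_{\mathcal C}(g+W,g)\to0$, where $g$ is a standard Gaussian and $W_j=(H_j-\E H_j)/\sqrt{\Var Z_j}$.

By \eqref{E:GK} and \eqref{E:Hlap}, $\E\|W\|_2^2\asymp k'/t$ and $\E\|W\|_2^4\le C(k'/t)^2$. So there is a constant $a>0$ such that $\|W\|_2^2\ge a\sqrt{k'}$ with probability at least $c$. The probability $\Pb(\|g+x\|_2^2\le k')$ decreases in $\|x\|_2$. By the central limit theorem, it tends to $1/2$ for $x=0$, and to a limit below $1/2$ for $\|x\|_2^2=a\sqrt{k'}$. The ball of radius $\sqrt{k'}$ therefore distinguishes $g+W$ from $g$, a contradiction.\qed

\end{document}
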